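\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amssymb,amsthm,bm,xspace}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pres}[2]{\left\langle{#1}\mid{#2}\right\rangle}
\DeclareMathOperator{\Inv}{Inv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Epimorphism onto the bicyclic monoid: a short proof]
{A short proof that testing epimorphism onto the bicyclic monoid is \NP-complete}
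\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Carroll and Elder that it is
\NP-complete to decide whether a finitely presented inverse monoid maps onto the
bicyclic monoid. The main step is to show that any homomorphism to the bicyclic
monoid with a non-idempotent in its image becomes surjective when restricted to
a suitable orbit. This removes the greatest common divisors from the problem,
and membership in \NP then follows from Cramer's rule.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the following result.

\begin{theoremx}[Carroll and Elder {\cite[Theorem~A]{CE}}]\label{thm:A}
It is \NP-complete to decide, given a finite inverse monoid presentation,
whether the inverse monoid it defines has a surjective homomorphism onto the
bicyclic monoid.
\end{theoremx}

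We regard the bicyclic monoid $\B$ as the set of pairs $(m,n)$ of non-negative
integers, where $(m,n)$ stands for the translation taking $\{m,m+1,\dots\}$ onto
$\{n,n+1,\dots\}$. The proof in \cite{CE} searches for images of the generators
which satisfy the relations and also generate $\B$. The second requirement
forces the translation lengths to have greatest common divisor~$1$. To handle
it, Carroll and Elder prove a small-witness theorem for existential Presburger
arithmetic with many-argument GCD constraints. That theorem rests on Iwaniec's
bound for Jacobsthal's function \cite{Iwaniec}, on an exponential bound for
arithmetic with divisibility \cite{LOW}, and on a polynomial bound for integer
programming with binary GCD constraints \cite{DHMP}.

We show that the second requirement can be replaced by a much weaker one. Call a
homomorphism to $\B$ \emph{non-degenerate} if its image contains an element that
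is not idempotent.

\begin{theoremx}\label{thm:B}
An inverse monoid has a surjective homomorphism onto $\B$ if and only if it has
a non-degenerate homomorphism to $\B$.
\end{theoremx}

Non-degeneracy, unlike surjectivity, survives when all coordinates are
multiplied by a positive integer. We may therefore solve linear inequalities
over the rationals and clear denominators, which gives short certificates.

\begin{theoremx}\label{thm:C}
Let $\I$ be an inverse monoid with a presentation of size $N$. If $\I$ has a
non-degenerate homomorphism to $\B$, then it has one which sends every generator
to a pair of integers at most $(2N)^{4N}$.
\end{theoremx}

Apart from the basic properties of presentations and of $\B$ recalled in
Section~\ref{sec:prelim}, the only result we quote in proving
Theorem~\ref{thm:A} is the \NP-hardness of positive 1-in-3-SAT. We neither use
nor reprove the arithmetic results \cite[Theorems~B and~C]{CE}, which are of
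independent interest.

For the epimorphism problem for groups see \cite{ESW,FL} and the references in
\cite{CE}. Theorem~\ref{thm:B} is an analogue of the familiar fact that a group
with a non-zero homomorphism to $\Z$ maps onto $\Z$. Its proof uses the
classical decomposition of an inverse semigroup action into orbits (see
\cite[Chapter~5]{Howie}). Descal\c{c}o and Ru\v{s}kuc \cite{DR} have described
all subsemigroups of $\B$, and Hovsepyan \cite{Hov} the inverse ones, so
Theorem~\ref{thm:B} may well be implicit in their work. Our contribution is to
give it a direct proof and apply it to the decision problem.

The other ingredients have the following sources. Words over $\B$ were studied
through linear inequalities by Pastijn \cite{Pastijn} and by Daviaud, Johnson
and Kambites \cite{DJK}, in order to check identities; the latter also clear
denominators as we do. The bound in Theorem~\ref{thm:C} comes from the textbook
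estimate for a vertex of a polyhedron \cite[Chapter~10]{Schrijver}. Our hardness
reduction is a shortened form of the one in \cite[Section~5]{CE}, from which we
take the idea of making a sum equal to a maximum. Carroll and Elder in turn
credit work of Lopatin and Rybalov on equations over $\B$.

Section~\ref{sec:prelim} recalls presentations and the bicyclic monoid, and
Section~\ref{sec:orbit} proves Theorem~\ref{thm:B}. The reduction from
1-in-3-SAT is in Section~\ref{sec:hard}. In Section~\ref{sec:NP} we prove
Theorem~\ref{thm:C} and deduce Theorem~\ref{thm:A}.

\subsubsection*{Statement on use of AI tools}
The arguments and text of this paper were produced by Claude, an AI model.

\subsubsection*{Notation}
We put $\N=\{0,1,2,\dots\}$. Maps act on the right and are composed from left to
right. A \emph{morphism} is a monoid homomorphism, and an \emph{epimorphism} is
a surjective morphism. For an alphabet $X$, the set $X^{\pm1}$ consists of the
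letters of $X$ and their formal inverses. The length of a word $w$ is $|w|$.

\section{Inverse monoids and their presentations}\label{sec:prelim}

Everything in this section is standard; see \cite{Howie}. A monoid is
\emph{inverse} if for each element $s$ there is a unique element $s^{-1}$ with
$ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. Morphisms between inverse monoids
preserve inverses, so their images are inverse submonoids.

Let $R$ be a set of pairs of words over $X^{\pm1}$, and let $\J$ be an inverse
monoid. A map $\sigma\colon X\to\J$ extends to words multiplicatively, with
$x^{-1}\sigma=(x\sigma)^{-1}$. It is a \emph{solution} of $R$ if
$u\sigma=v\sigma$ for every $(u,v)\in R$. The inverse monoid $\Inv\pres{X}{R}$
is generated by $X$, and its defining property is that its morphisms to any
$\J$ correspond, by restriction to $X$, to the solutions of $R$ in $\J$. As in
\cite{CE}, the \emph{size} of a finite presentation is
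$|X|+\sum_{(u,v)\in R}(|u|+|v|)$.

\subsection{The bicyclic monoid}

The bicyclic monoid is $\B=\Inv\pres{a}{aa^{-1}=1}$. Each of its elements is
uniquely of the form $a^{-m}a^n$ with $m,n\in\N$. Writing $(m,n)$ for this
element, we have $a=(0,1)$, $(m,n)^{-1}=(n,m)$ and
\begin{equation}\label{eq:product}
  (m,n)(p,q)=(m-n+t,\;q-p+t),\qquad\text{where } t=\max(n,p).
\end{equation}
The idempotents are the pairs $(m,m)$, and they form an inverse submonoid. Hence
a morphism $\Inv\pres{X}{R}\to\B$ is non-degenerate exactly when it sends some
generator to a pair $(m,n)$ with $m\ne n$. We then call the corresponding
solution of $R$ non-degenerate too.

A \emph{tail} of an infinite set $O\subseteq\N$ is a set
$O_{\ge m}=\{j\in O:j\ge m\}$ with $m\in\N$. Let $\B(O)$ be the monoid of all
order isomorphisms between tails of $O$, composed as partial maps. The only
order isomorphism $\N_{\ge m}\to\N_{\ge n}$ is $j\mapsto j-m+n$, and these maps
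compose according to \eqref{eq:product}. We therefore identify $\B$ with
$\B(\N)$, so that $a$ is the successor map. Every infinite $O\subseteq\N$ is
order isomorphic to $\N$. It follows that $\B(O)\cong\B$, and that $\B(O)$ is
generated as an inverse monoid by the successor map of $O$.

\section{From non-degenerate morphisms to epimorphisms}\label{sec:orbit}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every epimorphism onto $\B$ is non-degenerate. Conversely, let $S\subseteq\B$ be
the image of a non-degenerate morphism. It suffices to map $S$ onto $\B$.

For $j,k\in\N$, write $j\sim k$ if some element of $S$ sends $j$ to $k$. This is
an equivalence relation, because $S$ is an inverse submonoid. As $S$ contains a
non-idempotent and its inverse, it contains some $(m,n)$ with $m<n$. Let $O$ be
the equivalence class of $m$. It contains $m+i(n-m)$ for all $i\in\N$, so it is
infinite.

If an element of $S$ sends $j$ to $k$, then $j\in O$ if and only if $k\in O$.
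Hence each $(p,q)\in S$ restricts to an order isomorphism
$O_{\ge p}\to O_{\ge q}$, and restriction is a morphism $S\to\B(O)\cong\B$.

Let $o_0<o_1$ be the two least elements of $O$. Since $o_0\sim o_1$, some
element of $S$ sends $o_0$ to $o_1$. Its restriction is an order isomorphism
between tails, and its domain contains $o_0$. So it maps all of $O$ onto
$O_{\ge o_1}$, and is the successor map of $O$. This map generates $\B(O)$, so
the restriction morphism is surjective.
\end{proof}

For example, $(0,2)$ and $(1,1)$ generate a proper inverse submonoid of $\B$,
and their coordinates have no common factor to divide out. Restricted to the
orbit $2\N$, they become $(0,1)$ and $(1,1)$, which generate $\B$.

\section{\NP-hardness}\label{sec:hard}

An instance of \emph{positive 1-in-3-SAT} is a finite set $V$ with a family $\C$
of three-element subsets of $V$. The question is whether some $T\subseteq V$
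meets every member of $\C$ in exactly one element. This problem is \NP-complete
\cite{Schaefer}, \cite[Problem~LO4]{GJ}. After deleting unused elements, we may
assume that each element of $V$ lies in a member of $\C$.

Take a new letter $s$, put $X=V\cup\{s\}$, and list each member of $\C$ in some
fixed order. Let $\cP(\C)$ be the inverse monoid with generators $X$ and
relations
\begin{align}
  xx^{-1}&=1 &&\text{for } x\in X, \tag{R1}\label{R1}\\
  xyz&=s &&\text{for } \{x,y,z\}\in\C, \tag{R2}\label{R2}\\
  x^{-1}x\,y^{-1}y\,z^{-1}z&=s^{-1}s &&\text{for } \{x,y,z\}\in\C.
  \tag{R3}\label{R3}
\end{align}
This presentation can be written down in polynomial time.

\begin{proposition}\label{prop:hard}
The inverse monoid $\cP(\C)$ maps onto $\B$ if and only if some $T\subseteq V$
meets every member of $\C$ in exactly one element.
\end{proposition}

\begin{proof}
Since $(m,n)(m,n)^{-1}=(m,m)$, relation \eqref{R1} says that each $x\in X$ is
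sent to a pair $(0,p_x)$. By \eqref{eq:product}, products of pairs $(0,p)$ add
the values of $p$, while products of the idempotents $(0,p)^{-1}(0,p)=(p,p)$
take their maximum. So \eqref{R2} and \eqref{R3} say that
\begin{equation}\label{eq:summax}
  p_x+p_y+p_z=p_s=\max(p_x,p_y,p_z)\qquad\text{for all }\{x,y,z\}\in\C.
\end{equation}

Given $T$, put $p_x=1$ for $x\in T\cup\{s\}$ and $p_x=0$ otherwise. Then
\eqref{eq:summax} holds and $s$ is sent to $a$, so we have an epimorphism.

Conversely, an epimorphism gives a solution of \eqref{eq:summax} in $\N$ which
is not identically zero. Then $p_s>0$, since $p_x\le p_s$ for every $x\in V$.
If the sum of three non-negative numbers is positive and equals their maximum,
then exactly one of them is positive. Thus $T=\{x\in V:p_x>0\}$ is as required.
\end{proof}

\section{Containment in \NP}\label{sec:NP}

Fix a presentation $\Inv\pres{X}{R}$ of size $N$. We describe a map
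$\sigma\colon X\to\B$ by $n=2|X|$ coordinates, writing
$x\sigma=(\lambda_x,\rho_x)$, and we put $\lambda_{x^{-1}}=\rho_x$ and
$\rho_{x^{-1}}=\lambda_x$. To a word $w=y_1\cdots y_k$ over $X^{\pm1}$ we attach
a linear form $d_w$ and a set $F_w$ of linear forms in these coordinates:
\[
  d_w=\sum_{i=1}^k(\rho_{y_i}-\lambda_{y_i}),\qquad
  F_w=\{0\}\cup\{\lambda_{y_i}-d_{y_1\cdots y_{i-1}}:1\le i\le k\}.
\]
All these forms have integer coefficients of absolute value at most $|w|$.

\begin{lemma}\label{lem:words}
For words $u$ and $v$, we have $u\sigma=v\sigma$ if and only if $d_u=d_v$ and
$\max F_u=\max F_v$, where the forms are evaluated at the coordinates of
$\sigma$.
\end{lemma}

\begin{proof}
Apply the letters of $w=y_1\cdots y_k$ in turn to $j\in\N$. If the first $i-1$
steps are defined, they lead to $j+d_{y_1\cdots y_{i-1}}$, and the next step is
defined exactly when this number is at least $\lambda_{y_i}$. So $w\sigma$ is
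the map $j\mapsto j+d_w$ with domain $\{j\in\N:j\ge\max F_w\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\sigma$ be a non-degenerate solution of $R$. Choose $y\in X^{\pm1}$ with
$\rho_y>\lambda_y$ at $\sigma$. For each $r=(u,v)\in R$, choose forms
$f_r\in F_u$ and $g_r\in F_v$ which attain $\max F_u$ and $\max F_v$ at
$\sigma$. Now treat the $n$ coordinates as real unknowns, subject to
\begin{equation}\label{eq:system}
\begin{aligned}
  &\lambda_x\ge0,\quad\rho_x\ge0 &&\text{for } x\in X,\\
  &d_u=d_v,\quad f_r=g_r,\quad f_r\ge h
     &&\text{for } r=(u,v)\in R \text{ and } h\in F_u\cup F_v,\\
  &\rho_y-\lambda_y\ge1.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:words}, $\sigma$ satisfies \eqref{eq:system}, and every
integer solution of \eqref{eq:system} is a non-degenerate solution of $R$.
Multiplying a solution of \eqref{eq:system} by a positive integer gives another,
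because every constraint but the last is homogeneous.

Write \eqref{eq:system} as a list of inequalities $\bm c\cdot\bm z\ge b$, with
two for each equation. Here $b\in\{0,1\}$, and $\bm c\in\Z^n$ has entries of
absolute value at most $2N$. Take a real solution $\bm z$ at which as many
inequalities as possible are tight, that is, hold with equality. The vectors
$\bm c$ of the tight inequalities span $\mathbb{R}^n$. Otherwise some
$\bm e\ne\bm 0$ is orthogonal to all of them, and we may choose its sign so that
it has a negative entry. Solutions are non-negative, so there is a largest
$t\ge0$ for which $\bm z+t\bm e$ is a solution. At that point the same
inequalities are tight, and so is one with $\bm c\cdot\bm e<0$. This contradicts
the choice of $\bm z$.

Hence $\bm z$ satisfies $n$ linearly independent equations
$\bm c\cdot\bm z=b$ from the list. Let $D\ge1$ be the absolute value of their
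determinant. By Cramer's rule, each entry of $D\bm z$ is, up to sign, the
determinant of an $n\times n$ integer matrix with entries of absolute value at
most $2N$. So $D\bm z$ is an integer solution of \eqref{eq:system} whose entries
are at most $n!\,(2N)^n\le(2N)^{4N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The problem is \NP-hard by Proposition~\ref{prop:hard}. By
Theorems~\ref{thm:B} and~\ref{thm:C}, $\Inv\pres{X}{R}$ maps onto $\B$ if and
only if $R$ has a non-degenerate solution whose coordinates have $O(N\log N)$
bits each. Given such a certificate, we check that $\lambda_x\ne\rho_x$ for some
$x\in X$, and we test each relation using Lemma~\ref{lem:words}. This takes
polynomial time, so the problem is in \NP.
\end{proof}

\begin{remark}
For \emph{special} presentations, in which every relation has the form $w=1$,
the problem can be solved in polynomial time. By Lemma~\ref{lem:words} such a
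relation says that $d_w=0$ and $h\le0$ for all $h\in F_w$, so the only choice to
be made in \eqref{eq:system} is the letter $y$. It therefore suffices to test
$2|X|$ systems of linear inequalities for a rational solution, and each test
takes polynomial time by Khachiyan's theorem \cite[Chapter~13]{Schrijver}.
\end{remark}

\end{document}
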